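# Traces on minimizing geodesics: a short proof of the Dong–Li–Xu convergence theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Li and Xu proved two convergence theorems for Riemannian distances. One concerns metrics converging in $W^{1,p}$, with $p\le n$ close to $n$. The other concerns conformal metrics with scalar curvature bounded in $L^{n/2}$. We give short proofs of both. The main observation is that a minimizing geodesic spends little time in any small ball, so Sobolev functions have uniformly bounded traces on it. This also gives a rate of convergence, and it removes a continuity assumption, as Dong, Li and Xu conjectured.

## 1. Introduction

Let $(M,g_0)$ be a closed connected smooth Riemannian manifold of dimension $n\ge2$, with distance $\rho$. Balls, norms, derivatives and unmarked integrals refer to $g_0$. We write $\|\cdot\|_s$ for the $L^s$ norm and $\|\cdot\|_{j,s}$ for the $W^{j,s}$ norm.

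Sobolev functions are evaluated at their Lebesgue points: $f(x)$ is the number $a$, if there is one, such that the mean of $|f-a|$ over $B_r(x)$ tends to $0$ as $r\to0$. Tensors are evaluated componentwise, and the result does not depend on the chart. As in [DLX], for a nonnegative symmetric 2-tensor $g\in W^{1,p}$ we put
$$
L_g(\gamma)=\int\sqrt{g(\dot\gamma,\dot\gamma)}\,dt,\qquad d_g(x,y)=\inf_\gamma L_g(\gamma).
$$
The infimum is over piecewise smooth curves from $x$ to $y$, and the integrand is $0$ where $\dot\gamma=0$. Section 2 shows that, for our exponents, the integrand is defined for almost every $t$.

### Results

**Theorem A.** *Let $n-\frac23<p\le n$. Let $g_k$ be smooth metrics such that $g_k\to g$ in $W^{1,p}$ and $\|g_k\|_{1,p}+\|g_k^{-1}\|_{1,p}\le K$. Then $d_g$ is a distance function, and*
$$
C^{-1}\rho^2\le d_g\le C\rho^{2/3},\qquad \sup_{M\times M}|d_{g_k}-d_g|\le C\|g_k-g\|_{1,p}^{1/2},
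$$
*where $C=C(M,g_0,p,K)$.*

**Theorem B.** *Let $n\ge3$ and $1<q<n/2$. There is $\varepsilon_0=\varepsilon_0(n,q)>0$ with the following property. Let $g_k=u_k^{4/(n-2)}g_0$ be smooth metrics of volume $1$, with scalar curvature $R(g_k)$. Suppose that $|R(g_k)|^{n/2}dV_{g_k}$ converges weakly to a finite measure $\mu$, and that $\mu(\{x\})<\varepsilon_0$ for all $x\in M$. Then there is a function $u$, positive almost everywhere, such that along a subsequence:*

1. *$u_k$, $1/u_k$ and $\log u_k$ converge weakly in $W^{2,q}(M)$ to $u$, $1/u$ and $\log u$;*
2. *$d_{g_k}$ converges uniformly on $M\times M$ to the distance $d_g$ of $g=u^{4/(n-2)}g_0$.*

### Previous work

Aldana, Carron and Tapie [ACT] used $A_\infty$ weights to prove Gromov–Hausdorff precompactness, with bi-Hölder limits, in the setting of Theorem B. They left the identification of the limit distance open.

The best previous results that I know are the two main theorems of Dong, Li and Xu.

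- [DLX, Theorem 1.1] assumes that $g_k\to g$ and $g_k^{-1}\to g^{-1}$ in $W^{1,p}$, where $\frac{2n(n-1)}{2n-1}<p\le n$. It states that a subsequence of $d_{g_k}$ converges uniformly to a distance $d\le d_g$, and that $d=d_g$ if $g$ and $g^{-1}$ are continuous. Their Remark 1.2 conjectures that continuity is unnecessary.
- [DLX, Theorem 1.3] is Theorem B, with $\varepsilon_0$ allowed to depend also on $(M,g_0)$ and on a bound for $\mu(M)$.

I know of no other proof of these theorems. Li, Sun and Tang [LST] prove a two-dimensional analogue by a similar blow-up method. Allen and Bryden [AB] obtain Hölder bounds for distances from a trace inequality along geodesics of the background metric. Allen and Naples [AN] prove Hölder bounds for rough metrics, and a convergence theorem under the pointwise assumption $g_k\ge(1-1/k)g_0$.

### What is new

Since
$$
\frac{2n(n-1)}{2n-1}=n-\frac n{2n-1}\ge n-\frac23,
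$$
Theorem A contains [DLX, Theorem 1.1]. It also proves the conjecture in their Remark 1.2, for the whole sequence and with a rate. Theorem B contains [DLX, Theorem 1.3].

The main contribution is the simpler proof. We apply a trace inequality on the minimizing geodesics of the *varying* metrics $g_k$, with a constant independent of $k$. The two proofs compare as follows.

| Step | In [DLX] | Here |
|---|---|---|
| Positivity of the limit distance | Hausdorff content estimate, Vitali covering | Trace on a geodesic, Cauchy–Schwarz |
| $d=d_g$ for continuous $g$ | Covering of a bad set, surgery on curves | The same two inequalities |
| $d=d_g$ in the conformal case | Blow-up, Liouville's theorem, geodesics of the limit space, treatment of the atoms of $\mu$ | A special case of Theorem A |
| Integrability of $u_k^{\pm1}$ | John–Nirenberg lemma, Moser iteration | One integral identity, without iteration |

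The analytic tools are classical. Lemma 1 is an easy non-endpoint case of the trace theorem of D. R. Adams [A], with a Lebesgue point statement of Federer–Ziemer type [FZ]. We prove it in full. The use of Morrey's inequality for $d_h(x,\cdot)$ appears in [ACT, Proposition 2.2] and in [DLX]. Testing an equation with powers of the solution and absorbing a small potential goes back to Moser [M] and Brezis–Kato [BK], and is also used in [ACT, DLX].

### Standard facts used

We use the existence of minimizing geodesics for smooth metrics on $M$, and the following textbook estimates. See [GT, Chapters 7 and 9]; they pass to $M$ through a finite atlas.

- **Poincaré.** If $f_r$ is the mean of $f$ over $B_r(x)$ and $r\le r_0(M,g_0)$, then the mean of $|f-f_r|$ over that ball is at most $Cr^{1-n/p}\|\nabla f\|_{L^p(B_r(x))}$. Also $\|f\|_2\le C\|\nabla f\|_2$ if $\int f=0$.
- **Sobolev–Rellich.** For $1\le s,t<\infty$ with $\frac1t\ge\frac1s-\frac1n$, the space $W^{1,s}$ embeds in $L^t$. The embedding is compact if the inequality is strict.
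- **Morrey.** For $s>n$, we have $|f(x)-f(y)|\le C\|\nabla f\|_s\,\rho(x,y)^{1-n/s}$.
- **Calderón–Zygmund.** For $1<s<\infty$, we have $\|f\|_{2,s}\le C(\|\Delta f\|_s+\|f\|_s)$.

## 2. Traces on minimizing geodesics

In Sections 2 and 3 we fix $p$ with $n-\frac23<p\le n$.

**Lemma 1.** *Let $\nu$ be a Borel measure on $M$ such that*
$$
\nu(B_r(x))\le Ar^{2/3}\qquad\text{for all }x\in M,\ r>0. \tag{1}
$$
*Let $f\in W^{1,p}$ be a function or a 2-tensor. Then $\nu$-almost every point is a Lebesgue point of $f$, and*
$$
\int|f|\,d\nu\le C(M,g_0,p)\,A\,\|f\|_{1,p}.
$$

*Proof.* By taking a partition of unity and components, we may assume that $f$ is a function. Fix $s$ with $n-p<s<\frac23$, and put
$$
\theta=\frac{p-n+s}{p}>0,\qquad I(x)=\Big(\int\rho(x,y)^{-s}|\nabla f(y)|^p\,dy\Big)^{1/p}.
$$
Since $s<\frac23$, summing (1) over dyadic annuli gives $\int\rho(x,y)^{-s}d\nu(x)\le CA$ for every $y$. By Fubini's theorem, $\int I^p\,d\nu\le CA\|\nabla f\|_p^p$. As $\nu(M)\le CA$, Hölder's inequality gives
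$$
\int I\,d\nu\le CA\|\nabla f\|_p. \tag{2}
$$

Fix $x$ with $I(x)<\infty$, which holds $\nu$-almost everywhere. Let $f_r$ be the mean of $f$ over $B_r(x)$. For $r\le r_0$, the Poincaré inequality gives
$$
\frac1{|B_r(x)|}\int_{B_r(x)}|f-f_r|\le Cr^{1-n/p}\|\nabla f\|_{L^p(B_r(x))}\le Cr^\theta I(x).
$$
Hence $|f_{r/2}-f_r|\le Cr^\theta I(x)$. These bounds are summable over $r=2^{-j}r_0$. So $x$ is a Lebesgue point, and
$$
|f(x)|\le|f_{r_0}|+CI(x)\le C\|f\|_p+CI(x).
$$
Integrate against $\nu$ and use (2). ∎

Call a smooth arc $\sigma:[a,b]\to M$ *regular* if $\dot\sigma$ never vanishes. Such an arc splits into finitely many bi-Lipschitz pieces. The image of $dt$ under $\sigma$ therefore gives each $r$-ball mass at most $C_\sigma\min(r,1)\le C_\sigma r^{2/3}$. By Lemma 1, $f(\sigma(t))$ is defined for almost every $t$, and
$$
\int_a^b|f(\sigma(t))|\,dt\le C_\sigma\|f\|_{1,p}. \tag{3}
$$
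The part of a piecewise smooth curve where the velocity is nonzero is a countable union of regular arcs. Thus $L_g$ is well defined.

The constant in (3) depends on the arc. For minimizing geodesics it is uniform.

**Lemma 2.** *Let $h$ be a smooth metric with $\|h\|_{1,p}\le K$. Then $d_h\le C\rho^{2/3}$. Moreover, if $\gamma:[0,\ell]\to M$ is a minimizing $h$-geodesic of unit $h$-speed, then*
$$
\int_0^\ell|f(\gamma(t))|\,dt\le C\|f\|_{1,p}
$$
*for every function or 2-tensor $f\in W^{1,p}$. Here $C=C(M,g_0,p,K)$.*

*Proof.* Since $\frac1p-\frac1n=\frac{n-p}{np}<\frac2{3n}$, the Sobolev inequality gives $\|h\|_{3n/2}\le C$. The Lipschitz function $w=d_h(x,\cdot)$ satisfies $|\nabla w|\le|h|^{1/2}$ almost everywhere, so $\|\nabla w\|_{3n}\le C$. Morrey's inequality now gives $d_h\le C\rho^{2/3}$.

Suppose that $\gamma(t)$ and $\gamma(t')$ lie in the same $g_0$-ball of radius $r$. Because $\gamma$ is minimizing,
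$$
|t-t'|=d_h(\gamma(t),\gamma(t'))\le C(2r)^{2/3}.
$$
So the image of $dt$ under $\gamma$ satisfies (1) with $A=C$. Apply Lemma 1. ∎

## 3. Proof of Theorem A

We use the following elementary inequality, valid for nonnegative symmetric forms $g,h$ and any vector $\xi$:
$$
\Big|\sqrt{g(\xi,\xi)}-\sqrt{h(\xi,\xi)}\Big|\le|g-h|^{1/2}|\xi|. \tag{4}
$$

**Lemma 3.** *Let $h$ be a smooth metric with $\|h\|_{1,p}+\|h^{-1}\|_{1,p}\le K$. Let $g\in W^{1,p}$ be any nonnegative symmetric 2-tensor. Then, with $C=C(M,g_0,p,K)$,*
$$
\rho^2\le Cd_h,\qquad d_g\le d_h+C\|g-h\|_{1,p}^{1/2}.
$$

*Proof.* Let $\gamma:[0,\ell]\to M$ be a minimizing $h$-geodesic of unit $h$-speed from $x$ to $y$, so that $\ell=d_h(x,y)$. Since $h(\dot\gamma,\dot\gamma)=1$, we have $|\dot\gamma|^2\le|h^{-1}|$. Lemma 2, applied to $f=h^{-1}$ and to $f=g-h$, gives
$$
\int_0^\ell|\dot\gamma|^2dt\le C,\qquad\int_0^\ell|g-h|(\gamma(t))\,dt\le C\|g-h\|_{1,p}.
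$$
By Cauchy–Schwarz, $\rho(x,y)\le\int_0^\ell|\dot\gamma|\,dt\le C\ell^{1/2}$. By (4) and Cauchy–Schwarz,
$$
d_g(x,y)\le L_g(\gamma)\le\ell+\int_0^\ell|g-h|^{1/2}|\dot\gamma|\,dt\le\ell+C\|g-h\|_{1,p}^{1/2}.\qquad∎
$$

*Proof of Theorem A.* The limit $g$ is symmetric and nonnegative, so Lemma 3 gives
$$
d_g\le d_{g_k}+C\|g-g_k\|_{1,p}^{1/2}. \tag{5}
$$
Put $D=\limsup_k d_{g_k}$, pointwise. Then $D$ is symmetric and satisfies the triangle inequality. By Lemmas 2 and 3,
$$
C^{-1}\rho^2\le D\le C\rho^{2/3},
$$
so $D$ is a distance function.

We claim that $D\le d_g$. By the triangle inequality, it suffices to show that $D(\sigma(0),\sigma(1))\le L_g(\sigma)$ for each smooth arc $\sigma:[0,1]\to M$. If $\sigma$ is regular, this holds because (3), (4) and Cauchy–Schwarz give $L_{g_k}(\sigma)\to L_g(\sigma)$.

For general $\sigma$, cut $[0,1]$ into $N$ equal closed intervals. On an interval containing a zero of $\dot\sigma$ we have $|\dot\sigma|\le C_\sigma/N$. The endpoints of that piece are then at $\rho$-distance $O(N^{-2})$, hence at $D$-distance $O(N^{-4/3})$. All other pieces are regular. Summing gives
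$$
D(\sigma(0),\sigma(1))\le L_g(\sigma)+O(N^{-1/3}),
$$
and the claim follows as $N\to\infty$.

The claim and (5) show that $d_{g_k}\to d_g=D$ pointwise. Finally, Lemma 3 gives $d_{g_k}\le d_{g_j}+C\|g_k-g_j\|_{1,p}^{1/2}$. Letting $j\to\infty$, we obtain
$$
d_{g_k}\le d_g+C\|g_k-g\|_{1,p}^{1/2}.
$$
Together with (5), this proves the theorem. ∎

## 4. Proof of Theorem B

Put $p=n-\frac12$ and $2^*=\frac{2n}{n-2}$. The conclusion becomes stronger as $q$ increases to $n/2$, so we may assume that $\frac1q<\frac1n+\frac1p$. Then $W^{2,q}$ embeds compactly in $W^{1,p}$.

Let $S=S(n)$ be twice the best Euclidean constant in the Sobolev inequality
$$
\|\psi\|_{2^*}^2\le S\|\nabla\psi\|_2^2. \tag{6}
$$
Then (6) holds for all smooth $\psi$ supported in a sufficiently small ball of $M$. Define $b$ and $\varepsilon_0$ by
$$
\frac1q=\frac2n+\frac8b,\qquad\varepsilon_0=(bS)^{-n/2}.
$$
Since $1<q<n/2$, we have $2^*<b<\infty$. Below, $k$ is large, and constants may depend on the sequence but not on $k$.

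The scalar curvature equation is
$$
-\Delta u_k=Vu_k,\qquad V=\frac{n-2}{4(n-1)}\Big(R(g_k)u_k^{4/(n-2)}-R(g_0)\Big).
$$
Write $v=\log u_k$; we omit the index $k$ on $v$ and $V$. For every real $c$,
$$
\Delta v=-V-|\nabla v|^2,\qquad \Delta e^{cv}=c\,e^{cv}\big((c-1)|\nabla v|^2-V\big). \tag{7}
$$
Integrate the first identity if $c=0$, and the second if $c\neq0$. This gives
$$
(c-1)\int e^{cv}|\nabla v|^2=\int Ve^{cv}\qquad\text{for all }c\in\mathbb R. \tag{8}
$$

**Step 1: the potential.** Cover $M$ by finitely many balls $B_i$, so small that (6) holds in each and
$$
\mu(\overline{B_i})<\varepsilon_0,\qquad\int_{B_i}|R(g_0)|^{n/2}<\varepsilon_0.
$$
By weak convergence, for large $k$,
$$
\int_{B_i}\big|R(g_k)u_k^{4/(n-2)}\big|^{n/2}=\int_{B_i}|R(g_k)|^{n/2}dV_{g_k}<\varepsilon_0.
$$
Hence $\|V\|_{L^{n/2}(B_i)}\le\varepsilon_0^{2/n}=1/(bS)$. In particular, $\|V\|_{n/2}\le C$.

Choose $\eta_i\in C_c^\infty(B_i)$ with $\sum\eta_i^2=1$, so that $\sum\eta_i\nabla\eta_i=0$. For every smooth $\phi$, Hölder's inequality and (6) give
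$$
\int|V|\phi^2=\sum_i\int|V|(\eta_i\phi)^2\le\frac1b\sum_i\int|\nabla(\eta_i\phi)|^2\le\frac1b\int|\nabla\phi|^2+C\int\phi^2. \tag{9}
$$

**Step 2: $u_k$ and $1/u_k$ are bounded in $L^b$.** Take $c=\pm b$ and $\phi=e^{cv/2}$. Since $|c-1|\ge b/2$, formulas (8) and (9) give
$$
\int|\nabla\phi|^2=\frac{b^2}{4(c-1)}\int V\phi^2\le\frac b2\int|V|\phi^2\le\frac12\int|\nabla\phi|^2+C\int\phi^2.
$$
Absorbing the gradient term and using the Sobolev inequality, we get $\|\phi\|_{2^*}\le C\|\phi\|_2$.

The case $c=0$ of (8) gives $\int|\nabla v|^2\le C$. Let $m$ be the mean of $v$, and let $E=\{|v-m|>T\}$. The Poincaré and Chebyshev inequalities give $|E|\le CT^{-2}$. So we can fix $T$, independent of $k$, such that
$$
\int_E\phi^2\le|E|^{2/n}\|\phi\|_{2^*}^2\le\frac12\int\phi^2.
$$
It follows that $\int e^{cv}\le2\int_{M\setminus E}e^{cv}\le Ce^{cm}$ for $c=\pm b$. That is,
$$
\|u_k\|_b\le Ce^m,\qquad\|1/u_k\|_b\le Ce^{-m}.
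$$

The volume condition says that $\|u_k\|_{2^*}=1$. Jensen's inequality then gives $e^m\le C$, and Hölder's inequality gives $1\le C\|u_k\|_b\le Ce^m$. So $|m|\le C$, and
$$
\|u_k\|_b+\|1/u_k\|_b\le C. \tag{10}
$$

**Step 3: second derivatives.** By (10), $\Delta u_k=-Vu_k$ is bounded in $L^s$, where $\frac1s=\frac2n+\frac1b<1$. By Calderón–Zygmund and Sobolev, $\nabla u_k$ is bounded in $L^t$, where $\frac1t=\frac1n+\frac1b$. By (10) again, $\nabla v=\nabla u_k/u_k$ is bounded in $L^r$, where $\frac1r=\frac1n+\frac2b$. Thus $|V|+|\nabla v|^2$ is bounded in $L^{r/2}$.

For $|c|\le4$, (10) bounds $e^{cv}$ in $L^{b/4}$. Since $\frac2r+\frac4b=\frac1q$, both right-hand sides in (7) are bounded in $L^q$. So are $e^{cv}$ and $v$, because $q<b/4$ and $|v|\le u_k+1/u_k$. Calderón–Zygmund gives
$$
\|\log u_k\|_{2,q}+\|u_k^c\|_{2,q}\le C\qquad(|c|\le4). \tag{11}
$$

**Step 4: the limit.** Pass to a subsequence along which $\log u_k$ converges weakly in $W^{2,q}$ and almost everywhere. Write the limit as $\log u$. For each $|c|\le4$, we have $u_k^c\to u^c$ almost everywhere. By (11), this convergence is also weak in $W^{2,q}$, and hence strong in $W^{1,p}$.

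Taking $c=\pm1$ proves assertion 1. Taking $c=\pm\frac4{n-2}$ shows that $g_k\to g$ and $g_k^{-1}\to g^{-1}$ in $W^{1,p}$. Theorem A then gives assertion 2. ∎
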